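\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\real}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}{Example}

\begin{document}
\title[Densities beyond the Hartman--Wintner condition]
{Transition densities of L\'evy processes beyond the Hartman--Wintner condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be the characteristic exponent of a L\'evy process in $\rn$. We prove that if $\Re\psi(\xi)/\ln|\xi|$ converges to some $\kappa\in(0,\infty]$, then a transition density exists for every $t>0$, and its smoothness in $L_1$ is exactly $\kappa t$. The case $\kappa=\infty$ is due to Hartman--Wintner and Knopova--Schilling. Neither the existence nor the positivity of the limit can be dropped. We also find the optimal growth bound for the gradient, and the optimal on-diagonal bound, which force $\kappa=\infty$ for an arbitrary L\'evy process. Smoothness and boundedness of the densities do not suffice.
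\end{abstract}

\maketitle

\section*{Introduction}
Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\rn$. The law $p_t$ of $X_t$ has the characteristic function $e^{-t\psi}$, where
\begin{equation}\label{lk}
\psi(\xi)=i\ell\cdot\xi+\frac12\,\xi\cdot Q\xi+\int\Big(1-e^{iy\cdot\xi}+\frac{iy\cdot\xi}{1+|y|^2}\Big)\nu(dy)
\end{equation}
with a vector $\ell$, a positive semi-definite matrix $Q$ and a L\'evy measure $\nu$. Put
\[
\Psi:=\Re\psi,\qquad
\kappa:=\liminf_{|\xi|\to\infty}\frac{\Psi(\xi)}{\ln|\xi|},\qquad
\overline\kappa:=\limsup_{|\xi|\to\infty}\frac{\Psi(\xi)}{\ln|\xi|}.
\]
Hartman and Wintner \cite{HW} showed that $p_t$ has a bounded continuous density for all $t>0$ if
\begin{equation}\label{hw}\tag{$\mathrm{HW}_\infty$}
\kappa=\infty .
\end{equation}
For finite $\kappa$, Fourier inversion gives a density only for $t>n/\kappa$, and Plancherel's theorem only for $t>n/(2\kappa)$.

Knopova and Schilling \cite[Theorem 1]{KS} proved a converse. For $Q=0$ they showed that \eqref{hw} holds if, and only if, $\nabla p_t\in L_1$ for all $t>0$, and that in this case all derivatives of $p_t$ are integrable. If $X$ is isotropic and $\psi$ increases with $|\xi|$, they showed that \eqref{hw} is also equivalent to $p_t\in L_\infty$ for all $t>0$. This raises three questions. What is the theorem for finite $\kappa$? Is the integrability of the gradient needed? Are isotropy and monotonicity needed?

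Most earlier work on the first question assumes regularity of $\nu$. Self-decomposable laws on the line are treated in \cite[Section 28]{Sa}. For $n=1$ and $\nu(dy)=k(y)\,dy/|y|$ near the origin, Trabs \cite{Tr} finds the number of continuous derivatives when $k$ has bounded variation, and Berger \cite{Be} estimates the $L_1$-modulus of continuity from the upper and lower limits of $k$ at zero. Chang \cite{Ch}, which we know only from its abstract, studies the existence of densities for one-dimensional exponents of logarithmic growth. For general existence criteria see \cite{Tu} and \cite[Section 27]{Sa}. The closest result on the third question is due to Grzywny and Szczypkowski \cite[Theorem 3.1]{GS}: if $\|p_t\|_\infty$ has the smallest order allowed by the concentration function of $X$, then $\Psi$ grows at least like a power.

We answer the three questions in all dimensions. Theorem \ref{t1} extends the result of \cite{KS} to the whole range $0<\kappa=\overline\kappa\leq\infty$, with no further assumption on $\nu$ or $\Im\psi$. By Theorem \ref{t2}, the gradient may grow like $e^{A|x|^2}$. By Theorem \ref{t3}, isotropy and monotonicity can be replaced by the bound $\|p_t\|_\infty=O(t^{-(n+1)/2}|\ln t|^{-1/2})$. Three examples show that these statements are optimal. For symmetric processes, Section \ref{ext} lowers the time $n/(2\kappa)$ to $n/(4\kappa)$; there the best constant remains open.

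\medskip\noindent
\textbf{Notation:} For a finite complex measure $\mu$ we write $\widehat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, and $\|\mu\|$ is its total variation. Measures are identified with their densities. $C_\infty$ consists of the continuous functions which tend to zero at infinity, and $f\lesssim g$ means $f\leq Cg$.

Fix a smooth radial $\chi:\rn\to[0,1]$ with $\chi(x)=1$ for $|x|\leq1$ and $\chi(x)=0$ for $|x|\geq2$, and let $\widehat\phi_R(\xi)=\chi(\xi/R)-\chi(2\xi/R)$. For $s>0$ the Besov space $B^s=B^s_{1,\infty}$ has the norm
\[
\|\mu\|_{B^s}=\|\mu\|+\sup_{R\geq1}R^s\|\phi_R*\mu\|_1 .
\]
Its elements have densities with integrable derivatives of all orders less than $s$, and $|\widehat\mu(\xi)|\lesssim\|\mu\|_{B^s}(1+|\xi|)^{-s}$. We write $\mu\in B^s_{\rm loc}$ if $\chi(\cdot/L)\mu\in B^s$ for all $L\geq1$, and $\mu\in G^s$ if, for some $A,C<\infty$,
\[
\|\chi(\cdot/L)\mu\|_{B^s}\leq Ce^{AL^2},\qquad L\geq1 .
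\]
For instance, $p_t\in G^1$ if $\int|\nabla p_t(x)|e^{-A|x|^2}dx<\infty$ for some $A$. We will use the standard inequalities
\begin{equation}\label{sub}
\sqrt{\Psi(\xi\pm\eta)}\leq\sqrt{\Psi(\xi)}+\sqrt{\Psi(\eta)},\qquad
\Psi(\xi+\eta)+\Psi(\xi-\eta)\leq2\Psi(\xi)+2\Psi(\eta).
\end{equation}
If $V(r)$ is the Lebesgue measure of $\{\Psi\leq r\}$, then Plancherel's theorem and Fourier inversion give
\begin{equation}\label{vol}
\int e^{-2t\Psi}d\xi\leq(2\pi)^n\|p_t\|_\infty\leq\int e^{-t\Psi}d\xi=\int_0^\infty V(u/t)e^{-u}\,du .
\end{equation}

\section{Main Results}
We say that $\Psi$ is \emph{slowly oscillating} if for all $K<\infty$, $\theta\in(0,1)$ and $\varepsilon>0$, and all sufficiently large $|\xi|$,
\begin{equation}\label{so}\tag{SO}
\Psi(\xi)\leq K\ln|\xi|,\quad|\eta|\leq|\xi|^\theta
\quad\Longrightarrow\quad
|\Psi(\xi+\eta)-\Psi(\xi)|\leq\varepsilon\ln|\xi| .
\end{equation}
This holds whenever $\kappa=\overline\kappa$, whether finite or infinite.

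\begin{theorem}\label{t1}
Let $X$ be a L\'evy process in $\rn$, $n\geq1$, and let $s,t>0$.
\begin{enumerate}
\item[(i)] If \eqref{so} holds and $s<\kappa t$, then $p_t\in B^s$.
\item[(ii)] If $p_t\in G^s$, then $s\leq\kappa t$. If $\Im\psi$ is uniformly continuous, the same follows from $p_t\in B^s_{\rm loc}$.
\end{enumerate}
In particular, if $\Psi(\xi)/\ln|\xi|\to\kappa\in(0,\infty]$, then for every $t>0$ the transition density exists and $\sup\{s:p_t\in B^s\}=\kappa t$.
\end{theorem}

\begin{theorem}\label{t2}
For every L\'evy process in $\rn$ the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{hw};
\item[(b)] for all $t>0$ the law $p_t$ has a smooth density, and $\nabla^\alpha p_t\in L_1\cap C_\infty$ for every multi-index $\alpha$;
\item[(c)] there is some $s>0$ such that $p_t\in G^s$ for all $t>0$.
\end{enumerate}
If $\Im\psi$ is uniformly continuous, one can add
\begin{enumerate}
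\item[(d)] there is some $s>0$ such that $p_t\in B^s_{\rm loc}$ for all $t>0$.
\end{enumerate}
If there is a constant $C$ such that
\begin{equation}\label{ray}\tag{R}
\Psi(\lambda\xi)\leq C(1+\Psi(\xi)),\qquad \xi\in\rn,\ 0\leq\lambda\leq1,
\end{equation}
one can add
\begin{enumerate}
\item[(e)] $p_t\in L_\infty$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
Let $h:[1,\infty)\to(0,\infty)$ be increasing and unbounded, with $h(R)/R^\beta$ decreasing for some $\beta<2$. If a L\'evy process in $\rn$ satisfies
\begin{equation}\label{diag}
\|p_t\|_\infty=O\big(t^{-(n+1)/2}\,h(t^{-1/2})^{-1/2}\big),\qquad t\to0,
\end{equation}
then $\Psi(\xi)/h(|\xi|)\to\infty$. In particular, $\|p_t\|_\infty=O(t^{-(n+1)/2}|\ln t|^{-1/2})$ implies \eqref{hw}.
\end{theorem}

We first discuss the hypotheses. The function $\Im\psi$ is uniformly continuous if $\nu$ is symmetric or if $\int(1\wedge|y|)\,\nu(dy)<\infty$. For such processes \eqref{hw} therefore just means that all $p_t$ are of class $C^1$. Condition \eqref{ray} holds for every self-decomposable process, since $e^{-\psi(\xi)+\psi(\lambda\xi)}$ is then a characteristic function. The next lemma covers the isotropic class of \cite{KS}, and it shows that monotonicity is superfluous if $n\geq2$.

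\begin{lem}\label{classes}
Both \eqref{so} and \eqref{ray} hold if $n\geq2$ and $X$ is isotropic, or if $n=1$ and $\Psi$ is increasing on $[0,\infty)$.
\end{lem}
\begin{proof}
In the first case $\Psi(\xi)=c|\xi|^2+\int\Lambda(|\xi||y|)\,\nu(dy)$, where $\Lambda(r)$ is the mean of $1-\cos x_1$ over the sphere $|x|=r$. This function is continuous and positive on $(0,\infty)$, with $\Lambda(r)\sim r^2/(2n)$ at zero and $\Lambda(r)\to1$ at infinity. Thus $\Lambda(r)$ is comparable with $1\wedge r^2$, which gives \eqref{ray}. Also $v\mapsto\ln\Lambda(e^v)$ is uniformly continuous. Hence $\Psi(\xi')=(1+o(1))\Psi(\xi)$ uniformly as $|\xi'|/|\xi|\to1$, which gives \eqref{so}.

In the second case \eqref{ray} is trivial. Let $R$ be large and put
\[
\Delta=\Psi(R+R^\theta)-\Psi(R-R^\theta),\qquad D(r)=\int\chi\Big(\frac{\xi-R}{r}\Big)d\Psi(\xi).
\]
For $R^\theta\leq r\leq R/2$ we have $\Delta\leq D(r)\leq\Psi(2R)\leq4\Psi(R)$. By \eqref{lk},
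\[
2D(r)-D(2r)=2\int ry\,\big(\widehat\chi(ry)-\widehat\chi(2ry)\big)\sin(Ry)\,\nu(dy),
\]
and the integrand is $O(|ry|^3\wedge|ry|^{-1})$. Sum over those $r\in\{R/4,R/8,\dots\}$ which exceed $R^\theta$. There are $J\gtrsim\ln R$ of them, and we get
\[
J\Delta-D(R/2)\lesssim\int(1\wedge R^2y^2)\,\nu(dy)\lesssim\frac1R\int_0^R\Psi(\xi)\,d\xi\leq\Psi(R).
\]
So $\Delta\lesssim\Psi(R)/\ln R$, and \eqref{so} follows.
\end{proof}

Together with Theorem \ref{t1}, the first example shows that \emph{bounds $a\leq\kappa\leq\overline\kappa\leq b$ guarantee densities for all $t>0$ if, and only if, $a=b>0$}. Random jumps are used as in \cite{AR}. The entropy argument for singularity is well known, see e.g.\ \cite{LS}.

\begin{exa}\label{e1}
Let $0<\gamma<1$, $L>n/\gamma^2$ and $w>0$. Choose independent points $Y_k$, uniformly distributed in $B(0,e^{-k/L})$. For a fixed realization let $X$ have the exponent $\psi(\xi)=w\sum_{k\geq1}(1-\cos(\xi\cdot Y_k))$. For almost every realization
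\begin{equation}\label{pinch}
(1-\gamma)wL\leq\kappa\leq\overline\kappa\leq(1+\gamma)wL .
\end{equation}
Nevertheless $p_t$ is singular for small $t$, namely whenever
\begin{equation}\label{entropy}
2L\,H(wt/2)<n,\qquad H(x):=(1+x)\ln(1+x)-x\ln x .
\end{equation}

\smallskip\noindent\emph{Indeed:} Put $S_j(\xi)=\sum_{k\leq Lj}\cos(\xi\cdot Y_k)$. The expectation $\Ee e^{\lambda\cos(\xi\cdot Y_k)}$ is at most $e^{|\lambda|}$. As $|\xi|e^{-k/L}\to\infty$ it tends to $\frac1{2\pi}\int_0^{2\pi}e^{\lambda\cos u}du\leq e^{\lambda^2/4}$. Markov's inequality with $\lambda=\pm2\gamma$ gives
\[
\Pp(|S_j(\xi)|>\gamma Lj)\leq e^{-\gamma^2Lj+o(j)}\qquad\text{uniformly for }|\xi|\geq e^{j-1}.
\]
There are $O(e^{nj})$ points $\xi\in\Z^n$ with $e^{j-1}\leq|\xi|\leq e^{j+2}$, and $S_j$ is $L$-Lipschitz. By the Borel--Cantelli lemma, almost surely $|S_j(\xi)|\leq\gamma Lj+O(1)$ for $e^j\leq|\xi|\leq e^{j+1}$. For these $\xi$ we have $\psi(\xi)=w(Lj-S_j(\xi))+O(1)$, and \eqref{pinch} follows.

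Now fix the $Y_k$. Then $X_t=\sum_k(N_k-N_k')Y_k$ with independent Poisson variables of mean $wt/2$. Each has entropy at most $H(wt/2)$, the entropy of the geometric law with the same mean. Pick $c$ with $2H(wt/2)<c<n/L$. By the law of large numbers, $(N_k,N_k')_{k\leq j}$ lies with probability $1-o(1)$ in a set of at most $e^{cj}$ points. By Markov's inequality, the remainder of the series is at most $je^{-j/L}$ with probability $1-o(1)$. So $p_t$ gives mass $1-o(1)$ to a set of Lebesgue measure $O(j^ne^{(c-n/L)j})=o(1)$, and $p_t$ is singular.

If $w$ is replaced by weights $w_k$ which decrease to zero slowly enough, the same argument gives a process which is singular for all $t$, although $\psi$ exceeds any prescribed function of order $o(\ln|\xi|)$.
\end{exa}

In the next two examples $\omega:[0,\infty)\to[1,\infty)$ is an arbitrary increasing unbounded function. Example \ref{e2} shows that the Gaussian rate in Theorem \ref{t2}(c) cannot be relaxed. The idea is that the compensating drift carries the rough parts of the law far away.

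\begin{exa}\label{e2}
There is a L\'evy process with $Q=0$ and $\kappa=0$ such that $p_t\in C^\infty\cap C_\infty$ for all $t>0$, and
\begin{equation}\label{growth}
|\nabla^\alpha p_t(x)|\leq C_{\alpha,t}\,e^{\omega(|x|)|x|^2}\qquad\text{for all }\alpha .
\end{equation}

\smallskip\noindent\emph{Indeed:} Taking independent coordinates, we may assume that $n=1$. Let $Y,Y'$ be independent, with the same smooth density supported in $[1,2]$. Their characteristic function $\varphi$ is a Schwartz function with $1-|\varphi(u)|\gtrsim1\wedge u^2$. Start with $N_1=3$. Given $N_k$, choose $\lambda_k$ such that $\lambda_k^{1/4}\geq kN_k$ and $\omega(\lambda_k^{1/4})\geq k^2N_k^2$, and put
\[
a_k=N_k^{-1}\lambda_k^{-1/2},\qquad N_{k+1}=e^{k\lambda_k},\qquad M_k=\ln N_k .
\]
Let $U^k,W^k$ be independent compensated compound Poisson processes. The process $U^k$ has rate $N_k^2/M_k^2$ and jumps $\pm N_k^{-1}+(Y-Y')N_k^{-2}$, with an independent fair sign. The process $W^k$ has rate $\lambda_k$ and jumps $a_kY$. Set $X^k=\sum_{j\geq k}(U^j+W^j)$ and $X=X^1$. The jumps of $X^k$ are bounded by $2/N_k\leq1/M_k$, and $\operatorname{Var}X^k_1\leq\sum_{j\geq k}8M_j^{-2}\leq11M_k^{-2}$. Hence $\Ee\exp(\pm M_kX^k_t)\leq e^{11t}$, and
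\begin{equation}\label{tail}
\Pp(|X_t^k|\geq r)\leq2e^{11t}N_k^{-r}.
\end{equation}

At $\xi=2\pi N_k$, the processes with index $j<k$ contribute to $\Psi$ at most twice their total rate, which is $O(\lambda_{k-1})$. Both $U^k$ and $W^k$ contribute $O(1)$, and $X^{k+1}$ contributes $O(N_k^2/M_{k+1}^2)=O(1)$. Since $\ln N_k=(k-1)\lambda_{k-1}$, we get $\kappa=0$.

On the other hand, there is $c>0$ such that for all $k$
\[
\Psi(\xi)\geq cM_k^{-2}\dist(\xi,2\pi N_k\Z)^2+c\min(\lambda_k,\xi^2/N_k^2).
\]
If $c\lambda_{k-1}\leq r<c\lambda_k$, the set $\{\Psi\leq r\}$ is therefore covered by $O(\sqrt r)$ intervals of length $O(M_k\sqrt r)$. As $M_k\leq\lambda_{k-1}^2$, we have $V(r)\lesssim r^3$ for large $r$. So $e^{-t\psi}\in L_1$ and $p_t\in C_\infty$.

Fix $t>0$ and an integer $m\geq0$; constants may depend on both. Let $A_k$ be the event that $k$ is the least index for which $U^k$ or $W^k$ jumps in $[0,t]$, and let $q_k(dx)=\Pp(X_t\in dx,A_k)$. Then $p_t=\sum_kq_k$. On $A_k$ we have $X_t=X_t^k-tb_k$, where $b_k=\Ee Y\sum_{j<k}\lambda_ja_j$. We claim that
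\begin{equation}\label{qk}
\|q_k^{(m)}\|_\infty\lesssim N_k^{2m+2}.
\end{equation}
The part of $q_k$ where $U^k$ jumps has the jump density of $U^k$ as a convolution factor, so it satisfies \eqref{qk}. The other part has as a factor the law of $W^k_t$ restricted to the event that $W^k$ jumps. The Fourier transform of this factor is bounded by $(1\wedge t\lambda_k|\varphi(a_k\xi)|)\,e^{-t\lambda_k(1-|\varphi(a_k\xi)|)}$. Its integral against $|\xi|^m$ is at most
\[
\int|\xi|^me^{-ct\xi^2/N_k^2}d\xi+t\lambda_ke^{-ct\lambda_k}a_k^{-m-1}\int|u|^m|\varphi(u)|\,du\lesssim N_k^{m+1}.
\]
This proves \eqref{qk}. Comparing $q_k$ with its mollification at scale $\rho\leq1$ gives
\[
|q_k^{(m)}(x)|\lesssim\rho^{-m-1}\int_{x-1}^{x+1}q_k(y)\,dy+\rho\,\|q_k^{(m+1)}\|_\infty .
\]
Take $\rho=N_k^{-2m-5}$ and $d=(2m+5)(m+1)+2$. By \eqref{tail} and \eqref{qk}, $|q_k^{(m)}(x)|\lesssim1/N_k$ if $|x+tb_k|\geq d$.

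It remains to consider $|x+tb_k|<d$. We have $b_{k+1}\geq\sqrt{\lambda_k}/N_k\geq k\lambda_k^{1/4}$, and so
\[
\ln N_{k+1}\leq kN_k^2b_{k+1}^2\leq k^{-1}\omega(b_{k+1}/k)\,b_{k+1}^2 .
\]
Thus $\ln N_k=o(\omega(|x|)x^2)$ as $k\to\infty$, uniformly for $|x+tb_k|<d$. In view of \eqref{qk}, the bound $|q_k^{(m)}(x)|\lesssim N_k^{-1}e^{\omega(|x|)x^2}$ holds for all $x$ and $k$. Summing over $k$ shows that $p_t$ is smooth and satisfies \eqref{growth}.
\end{exa}

The last example shows that Theorem \ref{t3} is optimal. Lacunary L\'evy measures of this kind appear in \cite{Or} and \cite[Example 3]{KS}, where they produce singular laws.

\begin{exa}\label{e3}
Let $h$ be as in Theorem \ref{t3}. There is a symmetric L\'evy process with $Q=0$ such that
\[
\|p_t\|_\infty=O\big(\omega(1/t)\,t^{-(n+1)/2}h(t^{-1/2})^{-1/2}\big)
\quad\text{and}\quad
\liminf_{|\xi|\to\infty}\frac{\Psi(\xi)}{h(|\xi|)}=0 .
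\]
For $h(R)=\ln(1+R)$ all $p_t$ are in $C_\infty$, but $\kappa=0$. By Theorem \ref{t1}(ii), no $p_t$ is locally H\"older continuous. In particular, for $n=1$ the monotonicity assumption in \cite{KS} cannot simply be omitted.

\smallskip\noindent\emph{Indeed:} The function $w(r)=\inf_{u\geq1}\max(1,r/u)\,\omega(u)^{1/n}$, $r\geq1$, is increasing and unbounded, $w(r)/r$ is decreasing, and $w^n\leq\omega$. Put $c_1=N_0=1$ and $r_0=0$. Given $c_k$, choose a proper integer multiple $N_k$ of $N_{k-1}$ so large that $r_k:=h(N_k)/k$ and $c_{k+1}:=r_k/N_k^2$ satisfy
\[
r_k>r_{k-1}+1,\qquad c_{k+1}\leq c_k/2,\qquad w(r_k)\geq\sqrt{k/c_k}.
\]
Then $\psi_1(\xi)=\sum_kc_kN_k^2(1-\cos(2\pi\xi/N_k))$ is a characteristic exponent on $\real$, and $\psi_1(N_k)\leq2\pi^2N_k^2\sum_{j>k}c_j\leq4\pi^2h(N_k)/k$.

Let $r_k\leq r<r_{k+1}$ and $\psi_1(\xi)\leq r$. Then $d_j:=\dist(\xi,N_j\Z)\leq\sqrt{r/(8c_j)}$ for all $j$. In particular $d_{j+1}<N_j/2$ for $j>k$. So for $j>k$, the inequality $|\xi|\leq N_{j+1}/2$ implies $|\xi|<N_j/2$. By descending induction, $|\xi|=d_{k+1}\leq N_k\sqrt{r/(8r_k)}$. Together with the bound for $d_k$, this shows that the measure of $\{\psi_1\leq r\}$ is at most
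\[
3\sqrt{r/r_k}\;c_k^{-1/2}\min(N_k,\sqrt r)\leq3\,w(r)\,r\,h(\sqrt r)^{-1/2}.
\]
Here we used that both $h(R)$ and $R^2/h(R)$ are increasing.

Next choose $\ell_k\uparrow\infty$ with $w(\ell_k)\geq2^k$, and let $\psi_0(\xi)=\sum_k2\ell_k(1-\exp(-2^{-k-1}\xi^2/\ell_k))$. This is an exponent without Gaussian part, and $\psi_0(\xi)\geq\min(\ell_k,2^{-k-1}\xi^2)$. For $\ell_{k-1}\leq r<\ell_k$ the measure of $\{\psi_0\leq r\}$ is at most $2\sqrt{2^{k+1}r}\lesssim w(r)\sqrt r$. Both volume bounds grow by at most a factor $u^2$ if $r$ is multiplied by $u\geq1$. Applying \eqref{vol} in each coordinate, we see that $\psi(\xi)=\psi_1(\xi_1)+\sum_{j=2}^n\psi_0(\xi_j)$ has the required properties.
\end{exa}

\section{Proofs}
Let $\mathcal W$ be the Banach algebra of the functions $\widehat\mu$, with norm $\|\widehat\mu\|_{\mathcal W}=\|\mu\|$. This norm is invariant under translations and dilations. To prove Theorem \ref{t1}(i) we approximate $e^{-t\psi}$ on each annulus by a function of small norm. Only the frequencies in
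\begin{equation}\label{E}
E=\{\xi:\ R/2\leq|\xi|\leq2R,\ \Psi(\xi)\leq K\ln R\}
\end{equation}
matter. The difficulty is that \eqref{so} involves only the real part of $\psi$. The next lemma controls the imaginary part through the positivity of $\nu$. Its second step is the large values argument of Hal\'asz and Montgomery \cite{Mo}.

\begin{lem}\label{structure}
Assume \eqref{so}, and let $\nu$ be supported in $\{|y|\leq1\}$. Fix $K,\delta>0$, $0<\kappa'<\kappa$ and an integer $I\geq3$, and put $M=4(K+1)$. For all large $R$ with $E\neq\emptyset$ there are a measure $0\leq\mu\leq\nu$ and finitely many non-negative $u_l\in\mathcal W$ such that
\begin{enumerate}
\item[(a)] $\|\mu\|\leq M\ln R$, and $\|\mu\|-\Re\widehat\mu\geq\kappa'(1-2/I)\ln R$ on $E$;
\item[(b)] $\sum_lu_l=1$ on $E$, and $\sum_l\|u_l\|_{\mathcal W}\leq CR^{3n/I}$ with $C$ independent of $R$;
\item[(c)] $|\widehat\mu(\xi)-\widehat\mu(\xi')|\leq\delta\ln R$ whenever $\xi,\xi'\in E\cap\{u_l>0\}$.
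\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: splitting into scales.} Put $\rho_j=R^{j/I}$ for $j\in\Z$; we use \eqref{so} with $\theta=1-1/(2I)$. Applying it at a point of $E$ and using \eqref{sub}, we find
\begin{equation}\label{ball}
\Psi(\eta)\leq M\ln R\qquad\text{for }|\eta|\leq2\rho_{I-1}.
\end{equation}
Since $R$ is large, this forces $Q=0$.

Let $U_1,U_2,\dots$ be i.i.d.\ with a smooth density supported in the unit ball and with a non-negative characteristic function $f$. The vector $S_i=\sum_{j=1}^i\rho_jU_j$ satisfies $|S_i|\leq2\rho_i$, and its characteristic function is $f_i(y)=\prod_{j=1}^if(\rho_jy)$. Define the positive measures
\[
\nu_i=(f_{i-1}-f_i)\,\nu\quad(1\leq i<I),\qquad\mu=\sum_i\nu_i=(1-f_{I-1})\,\nu .
\]
Since $\Ee\Psi(\zeta+S_i)=\int(1-f_i(y)\cos(\zeta\cdot y))\,\nu(dy)$, we have
\begin{equation}\label{re}
\|\mu\|=\Ee\Psi(S_{I-1}),\qquad\Re\widehat\nu_i(\zeta)=\Ee\Psi(\zeta+S_i)-\Ee\Psi(\zeta+S_{i-1}).
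\end{equation}
By \eqref{so}, $\Re\widehat\mu=o(\ln R)$ uniformly on $E$. Now (a) follows from \eqref{ball}, the definition of $\kappa$, and $\Pp(|S_{I-1}|\leq\rho_{I-2})\to0$. On the support of $\nu$ we have $|y|f_{i-1}(y)\lesssim1/\rho_{i-1}$, so that
\begin{equation}\label{lip}
\|\nabla\widehat\nu_i\|_\infty\leq\int|y|\,\nu_i(dy)\lesssim\frac{\Ee\Psi(\rho_iU_1)}{\rho_{i-1}}\lesssim\frac{\ln R}{\rho_{i-1}}.
\end{equation}

\emph{Step 2: $\widehat\nu_i$ is large only near boundedly many points.} Let $z,z'\in E$ with $|z-z'|\geq\rho_{i+1}$, and put $\zeta=z-z'$. Then $\Psi(\zeta)\leq4K\ln R\leq2KI\ln|\zeta|$ and $2\rho_i\leq|\zeta|^\theta$. So \eqref{so} and \eqref{re} give $\Re\widehat\nu_i(z-z')=o(\ln R)$, uniformly in $z,z'$.

Put $\delta'=\delta/(2I)$. Let $Z_i$ be a maximal subset of $E\cap\{|\widehat\nu_i|>\delta'\ln R\}$ whose points have mutual distances at least $\rho_{i+1}$, and let $q$ be its cardinality. Set $P(y)=\sum_{z\in Z_i}c_ze^{iz\cdot y}$, where $|c_z|=1$ and $c_z\widehat\nu_i(z)=|\widehat\nu_i(z)|$. By the Cauchy--Schwarz inequality,
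\begin{align*}
(q\delta'\ln R)^2\leq\Big|\int P\,d\nu_i\Big|^2
&\leq\|\nu_i\|\int\big(|P(y)|^2+|P(-y)|^2\big)\,\nu_i(dy)\\
&=2\|\nu_i\|\sum_{z,z'}c_z\overline{c_{z'}}\,\Re\widehat\nu_i(z-z')
\leq\big(2qM^2+q^2o(1)\big)\ln^2R .
\end{align*}
Hence $q\leq(2M/\delta')^2$ for large $R$.

\emph{Step 3: the partition of unity.} Let $Z$ be the union of all $Z_i$ and of one point of $E$. List the functions $\chi((\cdot-z)/\rho_j)$, $z\in Z$, $1\leq j\leq I+1$, in order of increasing $j$ as $g_1,g_2,\dots$, and put $v_k=g_k\prod_{k'<k}(1-g_{k'})$. The number of the $v_k$ and their norms in $\mathcal W$ are bounded independently of $R$. They add up to $1$ on $E$, because $\rho_{I+1}\geq4R$.

Fix a non-negative $\beta\in C_c^\infty$ with $\sum_{a\in\Z^n}\beta(\cdot-a)=1$. If $v_k$ belongs to the pair $(z,j)$, split it into the functions $v_k\,\beta(\cdot/\rho_{j-3}-a)$, $a\in\Z^n$. Only $O(R^{3n/I})$ of these are non-zero. The functions obtained in this way are the $u_l$, and (b) holds.

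Let $\xi,\xi'\in E\cap\{u_l>0\}$, where $u_l$ belongs to $(z,j)$. If $i\leq j-2$, both points have distance at least $\rho_{j-1}\geq\rho_{i+1}$ from $Z$. By the maximality of $Z_i$, we have $|\widehat\nu_i|\leq\delta'\ln R$ at both points. If $i\geq j-1$, then $|\xi-\xi'|\lesssim\rho_{j-3}\leq\rho_{i-1}R^{-1/I}$, and \eqref{lip} gives $\widehat\nu_i(\xi)-\widehat\nu_i(\xi')=o(1)$. Summing over $i$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
As in \cite{KS}, we first remove the jumps larger than $1$. This changes $\Psi$ by a bounded function, and the original $p_t$ is the convolution of the new one with a probability measure. So we may assume that $\nu$ is supported in $\{|y|\leq1\}$. Then $X_t$ has moments of all orders.

Choose $0<\tau<t$, $0<\kappa'<\kappa$ and $I$ such that $\tau\kappa'(1-2/I)-(3n+1)/I\geq s$. Put $N=2n+s$, $K=N/(t-\tau)$ and $M=4(K+1)$. Then choose $a\in(0,2\tau M)$, and after that $\delta\in(0,a/\tau)$, so small that
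\[
a\ln(2e\tau M/a)\leq1/I,\qquad a\ln(e\tau\delta/a)\leq-N .
\]
Let $R$ be large and let $E$ be given by \eqref{E}. We claim that there is some $F\in\mathcal W$ with
\begin{equation}\label{approx}
\|F\|_{\mathcal W}\lesssim R^{-s},\qquad|e^{-\tau\psi}-F|\leq R^{-N}\quad\text{on }E .
\end{equation}
If $E=\emptyset$, take $F=0$. Otherwise apply Lemma \ref{structure}, discard those $u_l$ which vanish on $E$, and pick $\xi_l\in E\cap\{u_l>0\}$. The function $\widetilde\psi=\psi-\|\mu\|+\widehat\mu$ is a characteristic exponent with L\'evy measure $\nu-\mu$, so $\|e^{-\tau\widetilde\psi}\|_{\mathcal W}=1$. With $d=a\ln R$ and $T(x)=\sum_{k\leq d}x^k/k!$ put
\[
F=e^{-\tau\widetilde\psi}\sum_lu_l\,e^{-\tau(\|\mu\|-\widehat\mu(\xi_l))}\,T(w_l),\qquad w_l=\tau\big(\widehat\mu-\widehat\mu(\xi_l)\big).
\]
If $T$ were the exponential function, $F$ would equal $e^{-\tau\psi}$ on $E$. We use the elementary bounds
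\[
T(x)\leq(ex/d)^d\quad(x\geq d),\qquad\sum_{k>d}x^k/k!\leq(ex/d)^d\quad(0\leq x\leq d).
\]
Since $\|w_l\|_{\mathcal W}\leq2\tau M\ln R$, the first gives $\|T(w_l)\|_{\mathcal W}\leq R^{1/I}$. Together with (a) and (b) of the lemma, this yields $\|F\|_{\mathcal W}\lesssim R^{-s}$. By (c) and the second bound, $|e^{w_l}-T(w_l)|\leq R^{-N}$ on $E\cap\{u_l>0\}$. This proves \eqref{approx}.

Define $\sigma$ by $\widehat\sigma=e^{-(t-\tau)\psi}F$, so that $\|\sigma\|\lesssim R^{-s}$. On the part of the annulus $R/2\leq|\xi|\leq2R$ outside $E$ we have $|e^{-(t-\tau)\psi}|\leq R^{-N}$. Hence $|e^{-t\psi}-\widehat\sigma|\lesssim R^{-N}$ on the whole annulus, and $\|\phi_R*(p_t-\sigma)\|_\infty\lesssim R^{n-N}$. Therefore
\[
\int_{|x|\leq R}|\phi_R*p_t|\,dx\lesssim R^{2n-N}+\|\sigma\|\lesssim R^{-s}.
\]
The integral over $|x|>R$ is at most $\|\phi_1\|_1\Pp(|X_t|>R/2)+\int_{|x|>R/2}|\phi_R|\,dx$, which decays faster than any power of $R$. Thus $p_t\in B^s$.
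\end{proof}

For part (ii) we show that the oscillations of $p_t$ at a frequency $\xi$ with $\Psi(\xi)=O(\ln|\xi|)$ can be detected within distance $o(\sqrt{\ln|\xi|})$ of the origin.

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
We may assume that $\kappa<\infty$. Fix $\kappa'>\kappa$, $\varepsilon\in(0,1)$ and $b>0$. Let $\xi_0$ run through a sequence with $R:=|\xi_0|\to\infty$ and $\Psi(\xi_0)\leq\kappa'\ln R$. Put $T=R^\varepsilon$, and define $g$, $u$ and $F$ by
\[
\widehat g(\xi)=\exp\Big(-\sqrt{1+|\xi-\xi_0|^2/T^2}\Big),\qquad u=g*p_t,\qquad F=\widehat u=\widehat g\,e^{-t\psi}.
\]
As $\ln\widehat g$ is $1$-Lipschitz, the second inequality in \eqref{sub} gives
\begin{equation}\label{conc}
P_\eta(\xi):=|F(\xi+\eta)F(\xi-\eta)|\geq e^{-2t\Psi(\eta)-2|\eta|}\,|F(\xi)|^2 .
\end{equation}
Take $\xi=\xi_0$, integrate over $|\eta|\leq1$ and use the Cauchy--Schwarz inequality. This yields
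\begin{equation}\label{lower}
\|F\|_2\gtrsim R^{-\kappa't}.
\end{equation}
Let $K=\kappa'+n/t$ and $D=\{\Psi\leq K\ln R\}$. Then $\int_{D^c}|F|^2\lesssim R^{-2tK}T^n=o(\|F\|_2^2)$.

Next we control the phase of $F$ on $D$. By \eqref{lk},
\[
\vartheta_\eta(\xi):=\Im\psi(\xi+\eta)-\Im\psi(\xi-\eta)
=2\Im\psi(\eta)+2\int\big(1-\cos(\xi\cdot y)\big)\sin(\eta\cdot y)\,\nu(dy).
\]
Let $\xi\in D$ and $|\eta|\leq\delta:=b/\sqrt{\ln R}$. Since $(1-\cos x)^2\leq2(1-\cos x)$, for every $\rho>0$ the modulus of the last integral is at most
\[
b\Big(2K\int_{|y|\leq\rho}|y|^2\,\nu(dy)\Big)^{1/2}+2\int_{|y|>\rho}(1\wedge\delta|y|)\,\nu(dy).
\]
Letting $R\to\infty$ and then $\rho\to0$ shows that $\vartheta_\eta(\xi)\to0$ uniformly. By \eqref{conc} we have $\int_DP_\eta\geq(1-o(1))\|F\|_2^2$, while $\int P_\eta\leq\|F\|_2^2$. Hence, for large $R$,
\begin{equation}\label{cos}
\int\cos(2\eta\cdot x)\frac{|u(x)|^2}{\|u\|_2^2}\,dx
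=\frac{1}{\|F\|_2^2}\int P_\eta\cos(t\vartheta_\eta)\,d\xi\geq\frac34,\qquad|\eta|\leq\delta .
\end{equation}
The equality is Plancherel's theorem. There is a constant $c_n$ such that the mean of $\cos(2\eta\cdot x)$ over $|\eta|\leq\delta$ is at most $1/4$ for $|x|\geq L:=c_n/\delta$. Averaging \eqref{cos} thus gives $\|u\|_2^2\leq2\int_{|x|\leq L}|u|^2dx$.

Let $\mu=\chi(\cdot/(2L))\,p_t$. For $|x|\leq L$ we have $|u(x)-g*\mu(x)|\leq\sup_{|y|\geq1}|g(y)|$. This decays faster than any power of $R$, because $|g(y)|=T^n|g_0(Ty)|$ with a fixed Schwartz function $g_0$. Moreover $\|g*\mu\|_2\lesssim\|\mu\|_{B^s}R^{-s}T^{n/2}$ by the decay of $\widehat\mu$. With \eqref{lower} we arrive at
\begin{equation}\label{final}
R^{-\kappa't}\lesssim(1+\|\mu\|_{B^s})\,R^{-s+\varepsilon n/2}.
\end{equation}
If $p_t\in G^s$, then $\|\mu\|_{B^s}\lesssim e^{4AL^2}=R^{4Ac_n^2/b^2}$. So $s\leq\kappa't+\varepsilon n/2+4Ac_n^2/b^2$. Now let $b\to\infty$, $\varepsilon\to0$ and $\kappa'\downarrow\kappa$.

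If $\Im\psi$ is uniformly continuous, then $\vartheta_\eta\to0$ uniformly on $\rn$ as $\eta\to0$. By \eqref{conc}, the inequality \eqref{cos} then holds with a fixed $\delta\leq c_n$. Thus $L$ and $\mu$ do not depend on $R$, and \eqref{final} gives the result for $p_t\in B^s_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a)$\Rightarrow$(b): This is contained in \cite{KS} for $Q=0$. In general, Theorem \ref{t1}(i) gives $p_t\in B^s$ for all $s$, so all derivatives are integrable. They lie in $C_\infty$ because $\xi^\alpha e^{-t\psi(\xi)}$ is integrable.

\smallskip\noindent
Clearly, (b) implies (c), (d) and (e).

\smallskip\noindent
(c)$\Rightarrow$(a) and (d)$\Rightarrow$(a): Theorem \ref{t1}(ii) gives $\kappa\geq s/t$ for every $t>0$.

\smallskip\noindent
(e)$\Rightarrow$(a): By \eqref{ray} and \eqref{sub}, $\Psi\leq C'(1+\Psi(\xi))$ on the $1$-neighbourhood of the segment from $0$ to $\xi$. This set has volume at least $c|\xi|$. By \eqref{vol},
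\[
c|\xi|\,e^{-2tC'(1+\Psi(\xi))}\leq(2\pi)^n\|p_t\|_\infty .
\]
Hence $\kappa\geq1/(2tC')$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $Q$ is invertible, then $\Psi(\xi)\gtrsim|\xi|^2$ and there is nothing to prove. Otherwise take a unit vector $v$ with $Qv=0$. By dominated convergence, $\Psi(rv)=o(r^2)$ as $r\to\infty$.

Fix $A\geq1$; the constants below do not depend on $A$. For large $|\xi|$ put $R=|\xi|/(5A)$, $t=R^{-2}$ and
\[
S=B(0,R)+\{rv:|r|\leq AR\}.
\]
This set has volume at least $cAR^n$ and diameter less than $|\xi|$. By \eqref{sub}, $\Psi\lesssim R^2$ on $S$ once $R$ is large enough in terms of $A$. The translates $S+j\xi$, for integers $0\leq j\leq R/\sqrt{1+\Psi(\xi)}$, are disjoint. By \eqref{sub} again, $\Psi\lesssim R^2$ on all of them. Now \eqref{vol} and \eqref{diag} give
\[
\frac{AR^{n+1}}{\sqrt{1+\Psi(\xi)}}\lesssim\int e^{-2t\Psi}\lesssim\frac{R^{n+1}}{\sqrt{h(R)}} .
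\]
Therefore $1+\Psi(\xi)\gtrsim A^2h(R)\gtrsim A^{2-\beta}h(|\xi|)$ for large $|\xi|$. Since $A$ is arbitrary and $h$ is unbounded, the claim follows.
\end{proof}

\section{Extensions}\label{ext}
By Example \ref{e1}, without \eqref{so} one may have to wait for a density to appear. For symmetric processes the waiting time is at most half of the time given by Plancherel's theorem. The proof combines the Stroock--Varopoulos inequality with a comparison argument. For related work on $L_q$-smoothing by operators of logarithmic order see \cite{dP}.

\begin{theorem}\label{t6}
Let $X$ be a symmetric L\'evy process in $\rn$ and let $1<q\leq2$. If $\kappa t>qn/4$, then $p_t\in L_q$. In particular, the transition density exists if $\kappa t>n/4$. For every $n$, the last statement becomes false if $1/4$ is replaced by $1/9$.
\end{theorem}
\begin{proof}
Let $c_u$ be the Cauchy density, $\widehat c_u(\xi)=e^{-u|\xi|}$. For $r\geq0$ and $u>0$ put $f=p_r*c_u$, $g=f^{q/2}$ and $M(r,u)=\int f^qdx$. The functions $c_u$ belong to the Sobolev space $W^{2,q}$, hence to the domain of the $L_q$-generator of $X$. So $M$ is of class $C^1$, and $M$ and its first derivatives are bounded for $u$ bounded away from zero.

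Let $a=4(q-1)/q$. From the symmetry of $p_\varepsilon$ and the elementary inequality $q(x-y)(x^{q-1}-y^{q-1})\geq a(x^{q/2}-y^{q/2})^2$ we get
\begin{align*}
-\partial_rM=\lim_{\varepsilon\to0}\frac q\varepsilon\langle f-p_\varepsilon*f,f^{q-1}\rangle
&\geq\lim_{\varepsilon\to0}\frac a\varepsilon\langle g-p_\varepsilon*g,g\rangle
=\frac{a}{(2\pi)^n}\int\Psi\,|\widehat g|^2d\xi .
\end{align*}
Choose $\kappa'<\kappa$ with $\kappa't>qn/4$. For some constant $C$,
\[
\Psi(\xi)+C\geq\kappa'\ln(1+2|\xi|)=\kappa'\int_0^\infty(1-e^{-2v|\xi|})\,e^{-v}\,\frac{dv}v .
\]
Since $q/2\leq1$, Jensen's inequality gives $g*c_v\leq(f*c_v)^{q/2}$, so that $\|g*c_v\|_2^2\leq M(r,u+v)$. Consequently,
\[
\partial_rM(r,u)\leq a\kappa'\int_0^\infty\big(M(r,u+v)-M(r,u)\big)e^{-v}\,\frac{dv}v+aCM(r,u).
\]
The first term on the right is the generator of a Gamma subordinator $S$, applied in the variable $u$. Hence $r\mapsto e^{aCr}\,\Ee M(t-r,u+S_r)$ is increasing on $[0,t]$, and
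\[
M(t,u)\leq e^{aCt}\,\Ee M(0,u+S_t)\leq e^{aCt}\,\|c_1\|_q^q\;\Ee S_t^{-n(q-1)} .
\]
The density of $S_t$ is proportional to $v^{a\kappa't-1}e^{-v}$, and $a\kappa't>n(q-1)$. So the last expectation is finite. Thus $p_t*c_u$ stays bounded in $L_q$ as $u\to0$, and $p_t\in L_q$.

For the last assertion take $\gamma=0.255$, $L=15.5\,n$ and $wt=0.01$ in Example \ref{e1}. Then $\gamma^2L>n$, and \eqref{entropy} holds because $H(0.005)<0.032$. So $p_t$ is singular, while $\kappa t>0.115\,n>n/9$.
\end{proof}

We do not know the best constant between $1/9$ and $1/4$, nor whether symmetry is needed in Theorem \ref{t6}.

\section{Applications}
Theorem \ref{t1} determines the regularity, in all $L_q$-norms, of an infinitely divisible law whose characteristic function decays like a power. Compare \cite{Tr} and \cite{Be}, where $n=1$ and the L\'evy measure has a density near the origin.

\begin{prop}
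Let $\mu$ be an infinitely divisible law on $\rn$ with $|\widehat\mu(\xi)|=|\xi|^{-\alpha+o(1)}$ as $|\xi|\to\infty$, where $0<\alpha<\infty$. Then for $1\leq q\leq\infty$
\[
\|\phi_R*\mu\|_q=R^{-\alpha+n(1-1/q)+o(1)},\qquad R\to\infty .
\]
In particular, $\mu$ has a density. It lies in $L_q$ if $\alpha>n(1-1/q)$, and not if $\alpha<n(1-1/q)$. Its gradient is integrable if $\alpha>1$, and not if $\alpha<1$.
\end{prop}
\begin{proof}
The upper bound holds for $q=1$ by Theorem \ref{t1}(i), for $q=\infty$ by Fourier inversion, and for all other $q$ by H\"older's inequality. If $q'$ is the conjugate exponent, Plancherel's theorem gives
\[
R^{n-2\alpha+o(1)}=\|\phi_R*\mu\|_2^2\leq\|\phi_R*\mu\|_q\,\|\phi_R*\mu\|_{q'} .
\]
So the upper bound for $q'$ implies the lower bound for $q$.
\end{proof}

Theorem \ref{t3} turns on-diagonal bounds into estimates for the derivatives, up to the critical exponent $(n+1)/2$.

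\begin{prop}
Suppose that a L\'evy process in $\rn$ satisfies $\|p_t\|_\infty=O(t^{-d/2})$ as $t\to0$, where $n<d<n+1$. Put $\beta=2(n+1-d)$. Then all $p_t$ are smooth, and $\|\nabla^\alpha p_t\|_\infty=O(t^{-d/2-|\alpha|/\beta})$ as $t\to0$. For $d=n+1$ it can happen that no $p_t$ is locally H\"older continuous.
\end{prop}
\begin{proof}
Theorem \ref{t3} with $h(R)=R^\beta$ gives $\Psi(\xi)\geq|\xi|^\beta$ for large $|\xi|$. By \eqref{vol}, for small $t$,
\[
\int|\xi|^{|\alpha|}e^{-t\Psi(\xi)}d\xi\leq\sup_\xi\big(|\xi|^{|\alpha|}e^{-t\Psi(\xi)/2}\big)\,(2\pi)^n\|p_{t/4}\|_\infty\lesssim t^{-|\alpha|/\beta-d/2}.
\]
For $d=n+1$ use Example \ref{e3} with $h(R)=\ln(1+R)$ and $\omega(r)=\sqrt{\ln(e+r)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} N.\ Alon, Y.\ Roichman: Random Cayley graphs and expanders. \emph{Random Structures Algorithms} \textbf{5} (1994) 271--284.
\bibitem{Be} D.\ Berger: On the integral modulus of infinitely divisible distributions. arXiv:1805.01641.
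\bibitem{Ch} T.\ Chang: Absolute continuity of distributions of one-dimensional L\'evy processes. \emph{J.\ Appl.\ Probab.} \textbf{54} (2017).
\bibitem{dP} A.\ de Pablo, D.\ Lee, F.\ Quir\'os, J.\ Ruiz-Cases: Gradual smoothing: strong hypercontractivity and logarithmic Sobolev inequalities. arXiv:2602.19650.
\bibitem{GS} T.\ Grzywny, K.\ Szczypkowski: L\'evy processes: concentration function and heat kernel bounds. arXiv:1907.00778.
\bibitem{HW} P.\ Hartman, A.\ Wintner: On the infinitesimal generators of integral convolutions. \emph{Amer.\ J.\ Math.} \textbf{64} (1942) 273--298.
\bibitem{KS} V.\ Knopova, R.L.\ Schilling: A note on the existence of transition probability densities of L\'evy processes. \emph{Forum Math.} \textbf{25} (2013) 125--149. Numbering as in arXiv:1003.1419.
\bibitem{LS} A.\ Lindner, K.\ Sato: Continuity properties and infinite divisibility of stationary distributions of some generalized Ornstein--Uhlenbeck processes. \emph{Ann.\ Probab.} \textbf{37} (2009) 250--274.
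\bibitem{Mo} H.L.\ Montgomery: \emph{Topics in Multiplicative Number Theory}. Lecture Notes in Math.\ \textbf{227}, Springer, 1971.
\bibitem{Or} S.\ Orey: On continuity properties of infinitely divisible distribution functions. \emph{Ann.\ Math.\ Statist.} \textbf{39} (1968) 936--937.
\bibitem{Sa} K.\ Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Tr} M.\ Trabs: On infinitely divisible distributions with polynomially decaying characteristic functions. arXiv:1405.3524.
\bibitem{Tu} H.G.\ Tucker: On a necessary and sufficient condition that an infinitely divisible distribution be absolutely continuous. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{118} (1965) 316--330.
\end{thebibliography}

\end{document}
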